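\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{notation}{Notation}

\newcommand{\tor}{{\mathbf{t}}}
\newcommand{\fre}{{\mathbf{f}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\EExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\HHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\EEnd}{\mathcal{E}\!\mathit{nd}\,}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gr}{Gr}
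\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Complete quotients on curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Shao showed that the complete quotients of a trivial bundle on the projective line are the points of a smooth projective variety with normal crossing boundary. We construct projective fine moduli spaces of complete quotients for every vector bundle on every smooth projective curve, and we determine exactly when they are smooth in all degrees. This happens for a general bundle in every genus and characteristic, and the boundary then has simple normal crossings. The construction extends to flags and to any noetherian base. For the trivial bundle in positive genus smoothness fails, but a variant gives a smooth normal crossing compactification of the space of nondegenerate maps from a general curve to projective space.
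\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of any characteristic.

Fix a smooth connected projective curve $C$ of genus $g$ over $\Bbbk$ with canonical bundle $\omega$, a vector bundle $V$ of rank $n$ on $C$, and an integer $0<k<n$. Let $Q_d$ be the Quot scheme of quotients of $V$ of rank $n-k$ and degree $d$. Its expected dimension is
\[
\delta_d=nd-(n-k)\deg V+k(n-k)(1-g).
\]
The locally free quotients form an open subscheme $\mathring Q_d$, the space of sections of the Grassmann bundle of $V$ of the given degree. For trivial $V$ this is $\Mor_d(C,\Gr(k,n))$.

Given a coherent sheaf $X$ on $C$, write $X^\tor$ for its torsion subsheaf, $\tau(X)$ for the length of $X^\tor$, and $X^\fre=X/X^\tor$. The following notion was introduced by Hu and Shao \cite{HS} on $\PP^1$.

\begin{defn}\label{def:cq}
A completion of a coherent sheaf $X$ of positive rank is a sequence $X=X_1,\dots,X_{m+1}$, $m\ge0$, ending in a locally free sheaf, together with non-split extensions
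\[
0\to X_l^\fre\to X_{l+1}\to X_l^\tor\to0,\qquad 1\le l\le m,
\]
each taken up to a scalar. A complete quotient of $V$ is a point $[V\twoheadrightarrow X]$ of $Q_d$ with a completion of $X$.
\end{defn}

\begin{thm}[\cite{HLS,Shao,HS}]\label{old}
Let $\operatorname{char}\Bbbk=0$, let $C=\PP^1$ and let $V$ be trivial. Blowing up $Q_d$ along the proper transforms of the loci $\tau\ge i$, for $i=d,\dots,1$, gives a smooth compactification of $\mathring Q_d$ with simple normal crossing boundary. Its points are the complete quotients.
\end{thm}

The smoothness is due to Hu, Lin and Shao \cite{HLS} for $k=1$ and to Shao \cite{Shao} in general. The description of the points is the main theorem of \cite{HS}, which leaves higher genus to later work. Maienschein \cite{Mai} studied an analogous blowup for stable quotients of genus one. More recently, Wu \cite{Wu} used expanded degenerations to construct a proper algebraic space of complete stable pairs, for the trivial bundle on any smooth complex projective variety. On $\PP^1$ he identified it with an iterated blowup and matched its points with complete quotients.

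Our purpose is to settle the problem for all curves and all bundles. The answer is expressed in terms of Higgs fields, that is, homomorphisms $\theta:V\to V\otimes\omega$. We allow the empty scheme as a smooth scheme of any dimension.

\begin{thm}\label{main}
Let $C$, $V$ and $k$ be arbitrary.
\begin{enumerate}
\item For every $d$, the complete quotients have a fine moduli space $\widetilde Q_d$, which is a projective scheme. It contains $\mathring Q_d$ as the complement of subschemes $D_1,D_2,\dots$, each the zero scheme of a section of a line bundle. A complete quotient lies on $D_i$ if and only if $\tau(X_l)=i$ for some $l$.
\item Suppose that $V$ has no nonzero Higgs field $\theta$ with
\begin{equation}\label{higgs}
\theta^2=0,\qquad \rank\theta\le\min(k,n-k).
\end{equation}
Then for every $d$ the scheme $\widetilde Q_d$ is smooth of dimension $\delta_d$, the boundary $\sum D_i$ is a simple normal crossing divisor, and $\widetilde Q_d\to Q_d$ is a composition of blowups along smooth centers. On every curve, the hypothesis holds for a general bundle of any rank and degree.
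\item If $V$ has a nonzero Higgs field satisfying \eqref{higgs}, then $\widetilde Q_d$ is singular for all large $d$. If $V$ is trivial and $g\ge1$, then $\mathring Q_d$ is not dense in $\widetilde Q_d$ for any $d\ge1$.
\end{enumerate}
\end{thm}

The moduli functor is given in Definition \ref{def:comp}. Corollary \ref{pointwise} gives an exact criterion at each individual point.

Parts (1) and (2) extend to families and to flags. Let $C\to B$ be a smooth projective family of geometrically connected curves of genus $g$ over a noetherian scheme, and let $V$ be a vector bundle of rank $n$ on $C$. Fix positive integers $\br=(r_1,\dots,r_s)$ with sum $n$, where $s\ge2$, and integers $d_1,\dots,d_s$. Let $H\to B$ be the hyperquot scheme of filtrations
\[
0=E_0\subset E_1\subset\dots\subset E_s=V
\]
with $E_j/E_{j-1}$ flat of rank $r_j$ and degree $d_j$. Let $\mathring H\subset H$ be the open subscheme of flags of subbundles, and put
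\[
\delta=\sum_{i<j}\bigl(r_id_j-r_jd_i+r_ir_j(1-g)\bigr).
\]
A \emph{complete filtration} is a point of $H$ with a completion of each $E_j/E_{j-1}$.

We call a bundle on a curve \emph{$\br$-very stable} if there is no flag of subbundles $E_\bullet$ with successive ranks $\br$ that admits a nonzero Higgs field with $\theta(E_j)\subset E_{j-1}\otimes\omega$ for all $j$. For $\br=(k,n-k)$ this is the hypothesis of Theorem \ref{main}(2). For $\br=(1,\dots,1)$ it says that there is no nonzero nilpotent Higgs field. That is very stability in the sense of Drinfeld and Laumon \cite{Lau}, and it implies the condition for all $\br$.

\begin{thm}\label{flags}
Complete filtrations have a fine moduli space $\widetilde H$, projective over $B$. If all geometric fibers of $V$ are $\br$-very stable, then $\widetilde H$ is smooth over $B$ of relative dimension $\delta$, the complement of $\mathring H$ is a relative simple normal crossing divisor, and $\widetilde H\to H$ is a composition of blowups along centers smooth over $B$. Otherwise there are degrees for which even $\mathring H$ is not smooth of relative dimension $\delta$.
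\end{thm}

For the trivial bundle on $\PP^1_{\mathbb Z}$ this gives Theorem \ref{old} over $\mathbb Z$. Our proof does not use Theorem \ref{old}.

In positive genus, Theorem \ref{main}(3) shows that maps to a fixed Grassmannian need a different construction. For $2\le k\le n-2$ and large $d$ the space of maps is itself singular, as we recall in Section \ref{sec:petri}. For projective space we prove the following.

\begin{thm}\label{petri}
Let $C$ be a Petri curve over $\Bbbk$, for instance a general curve of any genus. For all $n,d\ge1$, the space of nondegenerate maps $C\to\PP^n$ of degree $d$ has a smooth projective compactification with simple normal crossing boundary. It parametrizes linear series $(A,W)\in G^n_d(C)$ together with a completion of $\Coker(A^{-1}\to W^\vee\otimes\cO_C)$ and a complete collineation from $\Bbbk^{n+1}$ to $W$.
\end{thm}

For $n=1$ the interior is all of $\Mor_d(C,\PP^1)$. For $n\ge2$ and $g\ge1$ we do not obtain a compactification whose interior also contains the degenerate maps.

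The proofs rest on describing a family of completions as a chain of elementary modifications. Locally in the smooth topology, a modification is the choice of a line containing an extension class. This gives representability. We then show that versality of the local deformations at the torsion points passes from the base to the exceptional divisor. This gives smoothness and normal crossings in one induction.

The modifications are modeled on those of Langton \cite{Lan}. Recording them by maps in both directions follows Kausz's treatment of generalized isomorphisms \cite{Kau}; elementary modifications also appear in \cite{Wu}. The interpretation of normal directions as extensions comes from \cite{HS}. That very stability removes the obstructions on Quot schemes is a well-known observation, and the genericity of very stable bundles is due to Laumon \cite{Lau}.

\section{The space of completions}

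\subsection{Relative extensions}

\begin{notation}
In Sections 2--4, $C\to B$ is a family of curves as above, and all schemes are noetherian $B$-schemes.
\begin{enumerate}
\item A point means a geometric point. A projective morphism is a proper morphism with a relatively ample line bundle.
\item We write $\pi:C_S\to S$ for the base change to $S$, and we omit $\pi^*$ on line bundles from $S$.
\item A family over $S$ is an $S$-flat coherent sheaf $F$ on $C_S$ whose fibers $F_s$ have constant rank. It has length $i$ if all $F_s$ are torsion of length $i$.
\item For a vector bundle $\cN$, the scheme $\PP(\cN)$ parametrizes its line subbundles.
\end{enumerate}
\end{notation}

Recall that a fiberwise injective map of families is injective with flat cokernel. Hence a three-term complex of families that is short exact on fibers is short exact. Every family $F$ has locally a two-term free resolution compatible with base change. It follows that $\tau(F_s)$ is the fiber dimension of the coherent sheaf $\pi_*\EExt^1(F,\cO)$, so it is bounded and upper semicontinuous.

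The next lemma is essentially contained in \cite[Section 2]{HS}.

\begin{lemma}\label{ext}
Let $G$ be a vector bundle of rank $r$ on $C_S$ and $T$ a family of length $i$. Then $\HHom(T,G)=0$, the sheaf
\[
\cN(T,G):=\pi_*\EExt^1(T,G)
\]
is locally free of rank $ri$ and commutes with base change, and
\[
\Ext^1(T,G\otimes L^{-1})=\Hom(L,\cN(T,G))
\]
for every line bundle $L$ on $S$. A morphism between two extensions of this kind is determined by the maps on the end terms.
\end{lemma}

\begin{proof}
Locally $T$ is the cokernel of a fiberwise injective square matrix. The transpose is also fiberwise injective, hence injective with flat cokernel. So $\HHom(T,G)=0$, and $\EExt^1(T,G)$ is a family of length $ri$ that commutes with base change. The formula follows from the local-to-global spectral sequence. Two morphisms with the same end maps differ by a map from a family of finite length to a vector bundle, which is zero.
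\end{proof}

Thus $\PP(\cN(T,G))$ carries a universal nowhere split extension of $T$ by $G\otimes\cO(1)$. Note also that for an extension $0\to G_s\to X\to T_s\to0$ the map $X^\tor\to T_s$ is injective. Hence
\begin{equation}\label{split}
\tau(X)\le i,\quad\text{with equality if and only if the extension splits.}
\end{equation}

\subsection{Modifications}

\begin{defn}
Let $i\ge1$, and let $F$ be a family of rank $r\ge1$ over $S$ with $\tau(F_s)\le i$ for all $s$. An $i$-modification of $F$ consists of a line bundle $L$ on $S$, a section $t$ of $L$, a family $F'$, and homomorphisms
\[
F\otimes L^{-1}\xrightarrow{\ b\ }F'\xrightarrow{\ a\ }F
\]
with the following properties.
\begin{enumerate}
\item[(M1)] Both $a\circ b$ and $b\circ(a\otimes1)$ are multiplication by $t$.
\item[(M2)] If $t(s)=0$, then $\tau(F_s)=i$ and, after trivializing $L_s$,
\[
\Img a_s=\ker b_s=F_s^\tor,\qquad \Img b_s=\ker a_s.
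\]
\item[(M3)] $\tau(F'_s)<i$ for all $s$.
\end{enumerate}
An isomorphism of modifications is a pair of isomorphisms, on $L$ and on $F'$, compatible with $t$, $a$ and $b$.
\end{defn}

The section $t$ may be a zero divisor, or zero. Where it is invertible, $a$ is an isomorphism. So $t(s)=0$ if and only if $\tau(F_s)=i$. If $\tau(F_s)<i$ everywhere, the only $i$-modification is the trivial one, with $F'=F$ and $t=1$.

\begin{defn}\label{def:comp}
Let $F$ be a family of positive rank over $S$, and let $N\ge\tau(F_s)$ for all $s$. A completion of $F$ is a sequence of families $F=F_N,F_{N-1},\dots,F_0$ together with an $i$-modification $(L_i,t_i,F_{i-1},a_i,b_i)$ of $F_i$ for each $1\le i\le N$.

A family of complete quotients over $S$ is an $S$-point of $Q_d$ with a completion of the quotient sheaf. A family of complete filtrations is an $S$-point of $H$ with a completion of each graded piece.
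\end{defn}

Increasing $N$ only adds trivial modifications, so the choice of $N$ does not matter. All these notions are compatible with pullback.

\begin{prop}\label{local}
Suppose that $F$ fits into an exact sequence
\[
0\to G\xrightarrow{\ j\ }F\xrightarrow{\ q\ }T\to0
\]
with $G$ locally free and $T$ a family of length $i$. Let $\eta$ be its class, a section of $\cN=\cN(T,G)$. Then $i$-modifications of $F$ have no nontrivial automorphisms. Their isomorphism classes correspond, compatibly with base change, to line subbundles $L\subset\cN$ containing $\eta$. The section $t$ is $\eta$ viewed as a section of $L$, and $F'$ is the extension of $T$ by $G\otimes L^{-1}$ classified by $L\hookrightarrow\cN$.
\end{prop}

\begin{proof}
Given a modification, put $j'=b\circ(j\otimes1)$ and $q'=q\circ a$. By (M1) we obtain a complex
\begin{equation}\label{newext}
0\to G\otimes L^{-1}\xrightarrow{\ j'\ }F'\xrightarrow{\ q'\ }T\to0.
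\end{equation}
It is exact on the fibers where $t\ne0$. If $t(s)=0$, then $F_s=G_s\oplus F_s^\tor$ by \eqref{split}, and (M2) gives exactness on that fiber too. So \eqref{newext} is exact. Let $\eta':L\to\cN$ be its class. By (M3) and \eqref{split}, $\eta'$ vanishes nowhere. By (M1), $a$ and $b$ are morphisms of extensions with end maps $(t,1)$ and $(1,t)$ respectively. In particular $\eta=\eta'(t)$.

Conversely, let $\eta':L\to\cN$ be a line subbundle and let $\eta=\eta'(t)$. Form the extension \eqref{newext} with class $\eta'$. Its pushout along $t$ is $F$, and its pullback along $t$ is $F\otimes L^{-1}$. This gives morphisms $a$ and $b$ with end maps $(t,1)$ and $(1,t)$. By Lemma \ref{ext} they are unique and satisfy (M1). Suppose $t(s)=0$. Then $a_s=\sigma q'_s$ for a section $\sigma$ of $q_s$, and $b_s=j'_s\rho$ for a retraction $\rho$ of $j_s$. Both $\Img\sigma$ and $\ker\rho$ are complements of $G_s$, so both equal $F_s^\tor$. This proves (M2), and (M3) follows from \eqref{split}.

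An isomorphism of modifications respects \eqref{newext}. By Lemma \ref{ext} it is therefore the same as an isomorphism of the line bundles respecting $\eta'$ and $t$. Such an isomorphism exists exactly when the two subbundles of $\cN$ agree, and it is then unique.
\end{proof}

\subsection{The moduli space}

Let $F$ be a family of rank $r\ge1$ over $Y$ with $\tau(F_y)\le i$ for all $y$. In the relative Quot scheme of length $i$ quotients of $F$, let $P$ be the open subscheme where the kernel is locally free. On $C_P$ we have a sequence
\begin{equation}\label{onP}
0\to G\to F_P\to T\to0,
\end{equation}
whose class is a section $\eta$ of $\cN=\cN(T,G)$. The morphism $P\to Y$ is smooth, since the obstruction spaces $\Ext^1(G_p,T_p)$ vanish. It is surjective: write $F_y\cong F_y^\tor\oplus F_y^\fre$, and add to $F_y^\tor$ any quotient of $F_y^\fre$ of length $i-\tau(F_y)$.

\begin{prop}\label{rep}
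In this situation the following hold.
\begin{enumerate}
\item The functor that sends $S\to Y$ to the set of isomorphism classes of $i$-modifications of $F_S$ is represented by a projective $Y$-scheme $Y'$. Moreover
\[
P\times_YY'=\{\ell\in\PP(\cN)\mid\eta\in\ell\},
\]
the zero scheme of $\eta$ in the universal quotient bundle.
\item There is a closed subscheme $Z\subset Y$ such that $S\to Y$ factors through $Z$ if and only if $F_S$ contains a family $F^\tor$ of length $i$ with locally free quotient $F^\fre$. This subsheaf is unique. The preimage $Z_P$ of $Z$ in $P$ is the zero scheme of $\eta$.
\item The zero scheme of $t$ in $Y'$ is the preimage of $Z$. It is the bundle $\PP(\cN(F^\tor,F^\fre))$ over $Z$, and on it $F'$ is the universal extension.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Modifications satisfy fppf descent. They have no nontrivial automorphisms, as we see after pulling back to $P$. So the functor is an fppf sheaf. By Proposition \ref{local}, its pullback to $P$ is the stated closed subscheme of $\PP(\cN)$. On this subscheme $L^{-1}$ is relatively ample. Being part of the universal object, it carries a descent datum. Descent of schemes with a relatively ample line bundle is effective \cite[\S6.1, Theorem 7]{BLR}, and properness descends.

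(2) Uniqueness follows from Lemma \ref{ext}. So the condition is fppf local, and we may test it on schemes $S$ over $P$. If $F^\tor$ exists, then $F^\tor\to T_S$ is an isomorphism on fibers, hence an isomorphism, and $\eta_S=0$. If $\eta_S=0$, a splitting provides $F^\tor$.

(3) A nowhere split extension $0\to F^\fre\otimes L^{-1}\to F'\to F^\tor\to0$ defines a modification with $t=0$. This gives a morphism $\PP(\cN(F^\tor,F^\fre))\to Z\times_YY'$. By Proposition \ref{local} it becomes an isomorphism over $P$. There $t$ and $\eta$ have the same zero scheme, because $L$ is a subbundle of $\cN$.
\end{proof}

\begin{thm}\label{comp}
Let $F$ be any family of positive rank over $Y$. The completions of pullbacks of $F$ are represented by a projective $Y$-scheme $\Comp(F)$, whose formation commutes with base change. Its points over $y$ are the completions of $F_y$ in the sense of Definition \ref{def:cq}. Such a point lies on the zero scheme $D_i$ of $t_i$ if and only if $\tau(X_l)=i$ for some $l$. The complement of $\bigcup D_i$ maps isomorphically onto the open subscheme of $Y$ where $F_y$ is locally free.
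\end{thm}

\begin{proof}
Applying Proposition \ref{rep} for $i=N,\dots,1$ gives a tower
\begin{equation}\label{tower}
\Comp(F)=Y_0\to Y_1\to\dots\to Y_N=Y,
\end{equation}
where $Y_{i-1}$ represents the $i$-modifications of the family $F_i$ over $Y_i$. Where $\tau(F_i)<i$, the step $Y_{i-1}\to Y_i$ is an isomorphism and does not change the sheaf. Over a point where $F_i$ has fiber $X$ with $\tau(X)=i$, it is the choice of a point of $\PP(\Ext^1(X^\tor,X^\fre))$. All the assertions follow.
\end{proof}

Applied to the universal quotient over $Q_d$, this proves Theorem \ref{main}(1). The space $\widetilde H$ is the fiber product over $H$ of the schemes $\Comp(E_j/E_{j-1})$, so it too is projective. The factor with $j=1$ is trivial, as $E_1$ is locally free.

\section{The normal crossing property}

\subsection{Local deformations}

\begin{notation}
For a coherent sheaf $X$ on a geometric fiber of $C\to B$, put
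\[
\Def(X)=H^0(\EExt^1(X,X)).
\]
For a point $y$ of a $B$-scheme $Y$, let $\Tan_yY$ be the tangent space at $y$ of the geometric fiber of $Y\to B$. We use $[\e]$ for base change to the dual numbers.
\end{notation}

If $U$ is an affine open subset of the curve containing the support of $X^\tor$, then $\Def(X)$ classifies the flat deformations of $X|_U$ to $U[\e]$. So a family $F$ over $Y$ has a linear Kodaira--Spencer map
\[
\kappa_F:\Tan_yY\to\Def(F_y).
\]
Suppose that $X$ is the cokernel of an injection $\iota:A_1\to A_0$ of locally free sheaves. Then the class of $\Coker(\iota+\e\phi)$ is the image of $\phi$ under the surjection
\begin{equation}\label{ks}
\HHom(A_1,A_0)\to\HHom(A_1,X)\to\EExt^1(X,X).
\end{equation}
Signs will play no role.

\begin{lemma}\label{derivative}
In the situation of \eqref{onP}, let $p$ be a point with $\eta(p)=0$. Then
\[
\Def(F_p)=\Def(T_p)\oplus\cN_p,\qquad \kappa_F=(\kappa_T,\pm d\eta).
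\]
\end{lemma}

\begin{proof}
The decomposition comes from $F_p=T_p\oplus G_p$ and $\EExt^1(G_p,-)=0$. Let $v\in\Tan_pP$, and work locally on the curve. There $G_v$ is free and $T_v=\Coker(\iota+\e\phi)$ for square matrices $\iota,\phi$ of some size $m$. The class $v^*\eta=\e\,d\eta(v)$ is represented by $\e\psi$, where $\psi:\cO^m\to G_p$ represents $d\eta(v)$. Hence $F_v$ is the cokernel of
\[
(\iota+\e\phi,\,-\e\psi):\cO[\e]^m\to\cO[\e]^m\oplus G_v.
\]
Now apply \eqref{ks}.
\end{proof}

\begin{lemma}\label{lift}
Let $G$ and $T$ be as in Lemma \ref{ext}, over a scheme $Z$. Let $F'$ be the universal extension over $D=\PP(\cN(T,G))$, and let $x$ be a point of $D$ over $z$. For every $\xi\in\Def(F'_x)$ there is $\zeta\in\Def(T_z)$ with the following property: every $v\in\Tan_zZ$ with $\kappa_T(v)=\zeta$ lifts to some $v'\in\Tan_xD$ with $\kappa_{F'}(v')=\xi$.
\end{lemma}

\begin{proof}
Choose a generator of the line $x$, so that $F'_x$ is an extension of $T_z$ by $G_z$. Let $U$ be an affine open set containing the support of $T_z$. It contains the support of the torsion of $F'_x$, so $\xi$ is the class of a deformation $\mathcal X$ of $F'_x|_U$. As $G_z|_U$ is projective, its inclusion in $F'_x|_U$ lifts to $\mathcal X$. We obtain an exact sequence
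\begin{equation}\label{localext}
0\to (G_z|_U)[\e]\to\mathcal X\to\mathcal T\to0
\end{equation}
in which $\mathcal T$ is a flat deformation of $T_z$. Let $\zeta$ be its class.

Suppose $\kappa_T(v)=\zeta$. Then there are isomorphisms $T_v\cong\mathcal T$ and $G_v|_U\cong(G_z|_U)[\e]$ lifting the identity. Through them, \eqref{localext} defines an element of
\[
\Ext^1_{U[\e]}(T_v,G_v|_U)=v^*\cN(T,G)
\]
lifting the chosen generator of $x$. It spans a line subbundle, which is a lift $v'$ of $v$. The extension $F'_{v'}|_U$ is isomorphic to \eqref{localext}. By Lemma \ref{ext}, whose argument is local on the curve, the isomorphism is the identity modulo $\e$. Thus $\kappa_{F'}(v')=\xi$.
\end{proof}

\subsection{The induction}

\begin{defn}
Let $u_1,\dots,u_c$ be sections of line bundles $M_1,\dots,M_c$ on $Y$, and let $F^1,\dots,F^m$ be families of positive rank over $Y$. This collection is versal at a point $y$ if $Y\to B$ is smooth at $y$ and the map
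\begin{equation}\label{versal}
(du_l,\kappa_{F^j}):\ \Tan_yY\longrightarrow\bigoplus_{l:\,u_l(y)=0}(M_l)_y\ \oplus\ \bigoplus_{j=1}^m\Def(F^j_y)
\end{equation}
is surjective. We allow $c=0$.
\end{defn}

If the collection is versal at $y$, then near $y$ the zero schemes of the $u_l$ form a relative simple normal crossing divisor.

\begin{prop}\label{step}
Suppose that $(u_1,\dots,u_c;F,F^2,\dots,F^m)$ is versal at $y$, where $F$ has rank $r$ and $\tau\le i$ on all fibers. Let $Y'$ and $Z$ be as in Proposition \ref{rep}.
\begin{enumerate}
\item Near $y$, the scheme $Z$ is smooth over $B$ of codimension $ri$ and transverse to all intersections of the divisors $u_l=0$, and $Y'$ is the blowup of $Y$ along $Z$.
\item The collection $(u_1,\dots,u_c,t;F',F^2,\dots,F^m)$ on $Y'$ is versal at every point $y'$ over $y$.
\end{enumerate}
\end{prop}

\begin{proof}
If $y\notin Z$, the modification is trivial near $y$. Assume $y\in Z$, and choose a point $p$ of $P$ over $y$. Write the target of \eqref{versal} as $R\oplus\Def(F_y)$. Since $P\to Y$ is smooth, Lemma \ref{derivative} shows that
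\[
\Tan_pP\to R\oplus\Def(T_p)\oplus\cN_p
\]
is surjective, the last component being $\pm d\eta$. Hence $Z_P$ is smooth over $B$ of codimension $ri$ near $p$, and
\begin{equation}\label{onZ}
\Tan_pZ_P\to R\oplus\Def(T_p)
\end{equation}
is surjective. In particular $Z_P$ has the stated transversality.

The components of $\eta$ are part of a system of relative \'etale coordinates at $p$. So near $p$ the scheme $P'=P\times_YY'=\{\ell\mid\eta\in\ell\}$ is the blowup of $P$ along $Z_P$. It is smooth over $B$, and so is its exceptional divisor $D=\{t=0\}=\PP(\cN|_{Z_P})$. Blowing up commutes with flat base change, so these facts descend along $P\to Y$. This proves (1) and the smoothness of $Y'$ at $y'$.

Let $x=(p,y')\in D$. We claim that
\[
\Tan_xD\to R\oplus\Def(F'_x)
\]
is surjective. Given $(w,\xi)$ in the target, take $\zeta$ as in Lemma \ref{lift}. By \eqref{onZ}, some $v\in\Tan_pZ_P$ maps to $(w,\zeta)$. The lift $v'$ provided by the lemma maps to $(w,\xi)$, which proves the claim.

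Since $dt\neq0$ and $\ker dt=\Tan_xD$, the map $\Tan_xP'\to R\oplus L_x\oplus\Def(F'_x)$ is surjective. It factors through $\Tan_{y'}Y'$, which gives (2).
\end{proof}

\begin{thm}\label{snc}
Let $F^1,\dots,F^m$ be families of positive rank over $Y$, and put
\[
\widetilde Y=\Comp(F^1)\times_Y\dots\times_Y\Comp(F^m).
\]
Suppose that $(F^1,\dots,F^m)$ is versal at $y$. Then at every point over $y$, the scheme $\widetilde Y$ is smooth over $B$ of the same relative dimension as $Y$, and the subschemes $D_i$ of all the factors together form a relative simple normal crossing divisor. If the collection is versal everywhere, then $\widetilde Y\to Y$ is a composition of blowups along centers smooth over $B$.
\end{thm}

\begin{proof}
Apply Proposition \ref{step} to each step of the tower \eqref{tower} for $F^1$, then to each step of the tower for the pullback of $F^2$, and so on.
\end{proof}

For a single everywhere versal family $F$ we can identify the centers. In $Y_i$, the complement of the earlier exceptional divisors is the open subscheme $\{\tau\le i\}$ of $Y$. The center in $Y_i$ is transverse to those divisors. It is therefore the schematic closure of the smooth locus $\{\tau=i\}$.

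\section{The spaces of complete filtrations}

\subsection{Versality of the graded pieces}

\begin{notation}
Given a flag of subbundles $E_\bullet$ of a bundle $V$ on a curve, let $\fp\subset\EEnd V$ be the subbundle of endomorphisms preserving it, and let $\fn\subset\fp$ consist of those sending each $E_j$ into $E_{j-1}$.
\end{notation}

The trace pairing identifies $\fn$ with the dual of $\EEnd V/\fp$. So Serre duality gives
\begin{equation}\label{serre}
H^1(\EEnd V/\fp)^\vee=H^0(\fn\otimes\omega).
\end{equation}
The deformation theory of $H$ is known; see \cite{MR}. We recall it in a form that also controls the graded pieces.

\begin{prop}\label{hyper}
Let $h=[E_\bullet]$ be a point of $H$. Define $\fp$ using the saturations of the $E_j$ in the fiber of $V$, and suppose that $H^1(\EEnd V/\fp)=0$. Then $H\to B$ is smooth of relative dimension $\delta$ at $h$, and the collection of graded pieces is versal at $h$.
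\end{prop}

\begin{proof}
All sheaves below live on the curve over $h$. Let $\iota_j:E_j\to E_{j+1}$ be the inclusions, and let $\Theta$ be the cokernel of
\[
\partial:\bigoplus_{j=1}^{s-1}\EEnd E_j\to\bigoplus_{j=1}^{s-1}\HHom(E_j,E_{j+1}),\qquad
\partial(u)_j=\iota_ju_j-u_{j+1}\iota_j,
\]
where $u_s=0$. Descending induction on $j$ shows that $\partial$ is injective. Hence
\[
\chi(\Theta)=\sum_{j=1}^{s-1}\chi\bigl(E_j^\vee\otimes(E_{j+1}/E_j)\bigr)=\delta .
\]

A deformation of $E_\bullet$ over a local Artin ring is the same as a chain of maps of vector bundles that ends in the pullback of $V$ and lifts the $\iota_j$. Consider lifting such a chain across a small extension. On an affine open subset of the curve the bundles lift, uniquely up to isomorphism, and any lifts of the maps are allowed. Two choices give the same filtration exactly when they differ by an element of $\Img\partial$. So the local lifts form a $\Theta$-torsor. Thus $\Tan_hH=H^0(\Theta)$, and the obstructions lie in $H^1(\Theta)$.

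Define $\alpha:\EEnd V\to\Theta$ by $\alpha(u)=(0,\dots,0,u\iota_{s-1})$. This is the deformation $(1+\e u)E_\bullet$. Put $\mathcal I=\Img\alpha$. At the generic point of the curve, $\Theta$ is the tangent space of a flag variety, and $\alpha$ is surjective with kernel $\fp$. Therefore $\Theta/\mathcal I$ has finite length, and $\mathcal I$ maps onto $\EEnd V/\fp$ with kernel of finite length. The hypothesis gives $H^1(\mathcal I)=0$. Hence $H^1(\Theta)=0$, which proves the first assertion. It also follows that
\begin{equation}\label{onto}
H^0(\Theta)\to H^0(\Theta/\mathcal I)
\end{equation}
is surjective.

Put $F^j=E_j/E_{j-1}$. The maps \eqref{ks} for the presentations $\iota_j$ add up to a surjection
\[
\bigoplus_{j=1}^{s-1}\HHom(E_j,E_{j+1})\to\bigoplus_{j=2}^{s}\EExt^1(F^j,F^j).
\]
It kills all elements of the form $\iota_ju$ or $u\iota_j$, so it factors through $\Theta/\mathcal I$. The induced map on $H^0(\Theta)$ is $(\kappa_{F^j})_{j\ge2}$. A surjection of sheaves of finite length is surjective on sections, and $\Def(F^1)=0$. So versality follows from \eqref{onto}.
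\end{proof}

\begin{proof}[Proof of Theorem \ref{flags}]
Representability was shown in Section 2. If the fibers of $V$ are $\br$-very stable, then by \eqref{serre} Proposition \ref{hyper} applies at every point. Theorem \ref{snc} gives the result. Otherwise some flag of subbundles in some fiber has $H^1(\EEnd V/\fp)\ne0$. The tangent space $H^0(\EEnd V/\fp)$ to the fiber of $\mathring H$ at this flag then has dimension greater than $\delta$.
\end{proof}

\subsection{General bundles}

We include a proof of Laumon's theorem \cite{Lau}, since we use it in every genus and characteristic.

\begin{lemma}\label{general}
On any smooth connected projective curve over $\Bbbk$, the very stable bundles form a dense open substack of the stack $\mathrm{Bun}_n$ of bundles of rank $n$.
\end{lemma}

\begin{proof}
In a family of bundles, the nonzero nilpotent Higgs fields up to scalars form a projective scheme over the base. This gives openness.

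Let $\theta\ne0$ be a nilpotent Higgs field on $V$, and consider the flag $E_j=\ker\theta^j$, with successive ranks $r_j$. At the generic point of $C$, the centralizer of $\theta$ lies in $\fp$. By the Jordan normal form it has dimension $\sum r_j^2=\rank\fp-\rank\fn$. So $\ad\theta:\fp\to\fn\otimes\omega$ is generically surjective, and hence surjective on $H^1$.

This two-term complex governs the deformations of triples $(V,E_\bullet,\theta)$ with $\theta\in H^0(\fn\otimes\omega)$. The stack of such triples is thus smooth at our point, of dimension
\[
-\chi(\fp)+\chi(\fn\otimes\omega)=-\chi(\EEnd V)=\dim\mathrm{Bun}_n .
\]
Its map to $\mathrm{Bun}_n$ is representable. The fibers have positive dimension wherever $\theta\ne0$, since $\theta$ can be scaled. So such a triple, over any extension field, cannot lie over a generic point of $\mathrm{Bun}_n$.
\end{proof}

A subbundle $E$ of rank $k$ with $\theta(V)\subset E\otimes\omega$ and $\theta(E)=0$ exists if and only if $\theta$ satisfies \eqref{higgs}. So Theorem \ref{main}(2) follows from Theorem \ref{flags} with $\br=(k,n-k)$ and Lemma \ref{general}. The centers are the closures of the loci $\tau=i$, in decreasing order of $i$. In the setting of Theorem \ref{old}, our $\widetilde Q_d$ is therefore the variety constructed in \cite{HLS,Shao}.

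\section{The boundary for an arbitrary bundle}

We return to a curve over $\Bbbk$ and impose no condition on $V$. Note that $\delta_d=\delta_{d-e}+ne$. For $e\ge1$ let
\[
\mathring D_e=D_e\setminus\bigcup_{i>e}D_i\subset\widetilde Q_d
\]
be the open subscheme of $D_e$ where $\tau(X_1)=e$.

\begin{prop}\label{boundary}
Sending a complete quotient to $[V\twoheadrightarrow X_1^\fre]$ defines a smooth surjective morphism $\mathring D_e\to\mathring Q_{d-e}$ of relative dimension $ne-1$.
\end{prop}

\begin{proof}
Apply Proposition \ref{rep} with $i=e$ to the open subscheme $\{\tau\le e\}$ of $Q_d$. By part (2) of that proposition, $Z$ represents pairs consisting of a sequence $0\to\bar E\to V\to\bar F\to0$ in $\mathring Q_{d-e}$ and a quotient $T=\bar E/E$ of length $e$.

Take $B=\mathring Q_{d-e}$ as the base. Then $Z$ is a relative Quot scheme of $\bar E$, smooth and surjective over $B$ of relative dimension $ke$. The map $\kappa_T$ is the connecting map $\Hom(E,T)\to\Ext^1(T,T)$. It is surjective because $\Ext^1(\bar E,T)=0$.

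By Proposition \ref{rep}(3) we have $\mathring D_e=\Comp(F')$, where $F'$ is the universal extension over $\PP(\cN(T,\bar F))$. By Lemma \ref{lift}, $F'$ is everywhere versal relative to $B$. So Theorem \ref{snc} shows that $\mathring D_e\to B$ is smooth of relative dimension $ke+(n-k)e-1$. It is surjective because every sheaf of positive rank has a completion.
\end{proof}

Let $x\in\widetilde Q_d$. Put $\bar F=X_1^\fre$, $\bar E=\ker(V\to\bar F)$ and $e=\tau(X_1)$. The tangent space of $\mathring Q_{d-e}$ at $[\bar E]$ has dimension $\delta_{d-e}+h^1(\bar E^\vee\otimes\bar F)$. For $e\ge1$, taking tangent spaces over $\Bbbk$, we obtain
\begin{equation}\label{tanD}
\dim\Tan_xD_e=\delta_d-1+h^1(\bar E^\vee\otimes\bar F).
\end{equation}

\begin{cor}\label{pointwise}
The following are equivalent:
\begin{enumerate}
\item at $x$, the scheme $\widetilde Q_d$ is smooth of dimension $\delta_d$ and the $D_i$ form a simple normal crossing divisor;
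\item $H^1(\bar E^\vee\otimes\bar F)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The tangent space computations above show that (1) implies (2). The converse follows from Proposition \ref{hyper} and Theorem \ref{snc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $V$ has a nonzero Higgs field satisfying \eqref{higgs}. By \eqref{serre}, some $\mathring Q_{d_0}$ has a point $0\to\bar E\to V\to\bar F\to0$ with $h^1(\bar E^\vee\otimes\bar F)>0$. Let $d=d_0+e$ with $e$ large.

Fix an injection $\bar E\to M^{\oplus k}$ with $M$ a line bundle. Choose disjoint reduced divisors $A_1,\dots,A_k$, each of degree at least $\lfloor e/k\rfloor$ and of total degree $e$, supported where this injection is an isomorphism. Put
\[
E=\bar E\cap\bigoplus_lM(-A_l),\qquad T=\bar E/E,\qquad F=V/E\cong T\oplus\bar F.
\]
Then $T$ has length one at each of $e$ distinct points. The bundle $E^\vee$ contains $\bigoplus M^{-1}(A_l)$ with finite colength. So for large $e$ we have $H^1(E^\vee\otimes\bar F(-c))=0$ for all $c\in C$. Thus $E^\vee\otimes\bar F$ is globally generated and $\Ext^1(E,F)=0$. In particular $Q_d$ is smooth of dimension $\delta_d$ at $[E]$.

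A general $\phi:E\to\bar F$ is nonzero on each of the lines $\ker(E|_c\to\bar E|_c)$, for $c$ in the support of $T$. Then $X'=\Coker(E\to\bar E\oplus\bar F)$ is locally free. It is an extension of $T$ by $\bar F$ whose class is, up to sign, the image of $\phi$ in $\Ext^1(T,\bar F)$.

Form the cover $P$ of $\{\tau\le e\}\subset Q_d$ as in \eqref{onP}. By smoothness there is an arc $\gamma:\Spec\Bbbk[[z]]\to P$ centered over $[E]$ whose tangent vector maps to $(0,\phi)\in\Hom(E,T\oplus\bar F)$. By \eqref{ks} and Lemma \ref{derivative}, we have $\gamma^*\eta=z\eta'$, where $\eta'(0)$ is the class of $X'$ up to sign. Proposition \ref{local} gives an $e$-modification along $\gamma$ with $t=z$ and with $F'$ locally free.

We obtain an arc in $\widetilde Q_d$, centered at a point $x\in\mathring D_e$, along which $t_e$ vanishes to order one. By \eqref{tanD},
\[
\dim\Tan_x\widetilde Q_d=\dim\Tan_xD_e+1>\delta_d .
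\]
The generic point of the arc lies in an open subset of $\mathring Q_d$ of pure dimension $\delta_d$. So $x$ lies on a component of $\widetilde Q_d$ of dimension $\delta_d$, and it is a singular point.

Now let $V$ be trivial, $g\ge1$ and $d\ge1$, and put $m=k(n-k)$. The points of $\mathring Q_0$ are the constant maps, so $\dim\mathring D_d=m+nd-1$ by Proposition \ref{boundary}. At a point $[E]$ of $\mathring Q_d$, the bundle $W=E^\vee\otimes(V/E)$ is globally generated of rank $m$ and degree $nd>0$. So $W^\vee\otimes\omega$ embeds as a proper subsheaf of $\omega^{\oplus m}$. Since $\omega$ is globally generated, $h^1(W)<mg$. Hence
\[
h^0(W)=nd+m(1-g)+h^1(W)\le nd+m-1.
\]
Thus $\dim\mathring Q_d\le\dim\mathring D_d$, and $\mathring D_d$ is not contained in the closure of $\mathring Q_d$.
\end{proof}

\section{Maps to projective space}\label{sec:petri}

We first explain the restriction to projective space. Let $V$ be trivial, $g\ge1$ and $2\le k\le n-2$. For large $d$ the scheme $Q_d$ has dimension $\delta_d$ \cite{PR}. It contains maps that factor through $\Gr(k-1,n-2)\subset\Gr(k,n)$. For these, both $E$ and $V/E$ have a trivial summand, so $H^1(E^\vee\otimes V/E)\ne0$. Hence $\Mor_d(C,\Gr(k,n))$ is singular and has no smooth compactification.

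From now on $n$ denotes the dimension of the target $\PP^n$. Let $G^n_d$ be the projective scheme of pairs $(A,W)$, where $A$ is a line bundle of degree $d$ on $C$ and $W\subset H^0(A)$ has dimension $n+1$. Let $\mathring G^n_d$ be its base point free locus.

Recall that $C$ is a \emph{Petri curve} if $H^0(A)\otimes H^0(\omega\otimes A^{-1})\to H^0(\omega)$ is injective for every line bundle $A$. A general curve is a Petri curve \cite{Gie}. On a Petri curve, each $G^n_d$ is smooth of dimension
\[
\rho_d=g-(n+1)(g-d+n);
\]
see \cite[Chapter IV, \S4]{ACGH}.

Choose a universal pair $(A,W)$ over $G^n_d$. The map $A^{-1}\to\pi^*W^\vee$ is fiberwise injective, so its cokernel $F$ is a family of rank $n$. The number $\tau(F_y)$ is the degree of the base divisor of $y$.

\begin{prop}\label{series}
If $C$ is a Petri curve, then $F$ is versal at every point of $G^n_d$.
\end{prop}

\begin{proof}
Let $y$ have a base divisor $\Delta$ of degree $e$. We may assume $e\ge1$. Apply Proposition \ref{rep} with $i=e$ to the open subscheme $\{\tau\le e\}$.

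Given an $S$-point of $Z$, the kernel of $\pi^*W^\vee\to F^\fre$ is a line subbundle $A_0^{-1}$. It contains $A^{-1}$ with quotient $F^\tor$. So $A=A_0(\Delta_S)$ for a relative effective divisor $\Delta_S$ of degree $e$, the series $(A_0,W)$ is base point free, and $F^\tor=A_0^{-1}|_{\Delta_S}$. This construction is reversible, so
\[
Z\cong\mathring G^n_{d-e}\times\operatorname{Sym}^eC
\]
as schemes. Hence $Z$ is smooth of dimension $\rho_{d-e}+e=\rho_d-ne$.

Let $p$ be a point of $P$ over $y$. The scheme $P$ is smooth, and the zero scheme $Z_P$ of $\eta$ is smooth of codimension $ne=\rank\cN$. So $d\eta$ is surjective at $p$. On its kernel $\Tan_pZ_P$ the map $\kappa_T$ is surjective, because moving the divisor gives an isomorphism $\Tan_\Delta\operatorname{Sym}^eC\to\Def(\cO_\Delta)$. By Lemma \ref{derivative}, $\kappa_F$ is surjective.
\end{proof}

By Theorems \ref{comp} and \ref{snc}, the scheme $\widetilde G^n_d=\Comp(F)$ is a smooth projective compactification of $\mathring G^n_d$ with simple normal crossing boundary. A nondegenerate map of degree $d$ is a point $(A,W)$ of $\mathring G^n_d$ together with an isomorphism $\Bbbk^{n+1}\to W$ up to a scalar, and the same holds in families.

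The variety of complete collineations is a smooth projective equivariant compactification of $\mathrm{PGL}_{n+1}$ with simple normal crossing boundary \cite{Vai,Kau}. Form the bundle of complete collineations from $\Bbbk^{n+1}$ to $W$ over $\widetilde G^n_d$. (The corresponding bundle over $G^n_d$ was used by Lian \cite{Lian}.) It is projective. Locally over $\widetilde G^n_d$ it is a product of two smooth varieties with simple normal crossing boundaries. The complement of its boundary is the space of nondegenerate maps, and its points are as stated in Theorem \ref{petri}. This completes the proof of that theorem.

\end{document}
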